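\documentclass[preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Bounds on the R-parity violating couplings in $B^0_{s,d}\to\mu^+\mu^-$ with arbitrary phases and cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three complex combinations of R-parity violating couplings enter each of the decays $B^0_{s,d}\to\mu^+\mu^-$ at tree level. They can cancel exactly, so existing limits treat them one at a time or exclude fine tuning by assumption. I derive closed-form bounds that hold when all of them are present with arbitrary phases. The cancellation is removed by positivity of semileptonic rates, with no model of the non-local hadronic amplitudes. Using the November 2026 LHCb measurements, the sneutrino combinations are below $1.8\times10^{-10}\,\mathrm{GeV}^{-2}$ for $b\to s$ and $5.3\times10^{-11}\,\mathrm{GeV}^{-2}$ for $b\to d$ at 95\% C.L., whatever the vector, axial, dipole and tensor contributions. These limits are within factors of 1.5 and 2 of a floor that no measurement of the leptonic decays can pass. The squark combinations are below $4.6\times10^{-9}\,\mathrm{GeV}^{-2}$, for Standard Model electron modes, and $4.4\times10^{-9}\,\mathrm{GeV}^{-2}$, respectively.
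\end{abstract}

\maketitle

\section{Introduction}

In the Standard Model (SM) the decays $B^0_{s,d}\to\mu^+\mu^-$ require both a loop and a helicity flip. Their predicted branching ratios are \cite{BBS}
\begin{equation}
\mathcal B^{\rm SM}_s=(3.66\pm0.14)\times10^{-9},\qquad
\mathcal B^{\rm SM}_d=(1.03\pm0.05)\times10^{-10},
\label{sm}
\end{equation}
so even very small tree-level amplitudes are visible.

Such amplitudes arise in the minimal supersymmetric standard model with R-parity violation (MSSM-RPV), through the superpotential terms \cite{RPV}
\begin{equation}
W\supset\tfrac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k .
\end{equation}
Sneutrino exchange gives two scalar operators, and up-squark exchange gives a right-handed quark current.

Li, Gao and Lu \cite{LGL} bounded two of these three coefficients from the first evidence for the $B_s^0$ decay. They omitted the interference of the sneutrino with the SM and kept only the small real solution for the squark. Yeghiyan \cite{Yeg} showed that a sign flip or a large phase weakens these limits by up to an order of magnitude. His limits still assume that different amplitudes do not cancel. Dreiner, Nickel and Staub \cite{DNS} updated the analysis and added loops, for one real product at a time. Single complex products were studied with $B\to K^{(*)}\mu^+\mu^-$ in Ref.~\cite{Wang}, using calculated hadronic amplitudes.

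The interplay of leptonic and semileptonic decays is also familiar in effective theory \cite{BKMS,AGC,ANS}. The closest works are the Bayesian fit of complex scalar and axial $b\to s$ coefficients in Ref.~\cite{BBJ}, and the proposal of Ref.~\cite{FMRV} to take the axial coefficient from $B\to K^*\mu^+\mu^-$ when analysing scalars. Both need input for the non-local amplitudes, such as the charm loop, whose size is disputed \cite{ACS}.

LHCb has now found evidence for the $B_d^0$ decay and improved the $B_s^0$ measurement \cite{LHCb}:
\begin{equation}
\mathcal B_s=(3.25^{+0.26\,+0.13}_{-0.25\,-0.12})\times10^{-9},\qquad
\mathcal B_d=(1.14^{+0.42}_{-0.39}\pm0.05)\times10^{-10}.
\label{exp}
\end{equation}
Better precision cannot remove an exact cancellation. Here I remove it analytically and bound all six complex combinations at once, leaving the size and strong phase of the non-local amplitudes free. To my knowledge this has not been done before.

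The inequalities are derived in Sec.~\ref{formalism} and evaluated in Sec.~\ref{results}. Section~\ref{summary} collects the results.

\section{Analytical Expressions}\label{formalism}

I work in the down-quark mass basis, with dimension-six operators and at leading order in QED. For $q=s,d$, write the axial part of the effective Hamiltonian as
\begin{equation}
\mathcal H_A=N_q\left[c_L\,\bar b\gamma^\nu P_Lq+c_R\,\bar b\gamma^\nu P_Rq\right](\bar\mu\gamma_\nu\gamma_5\mu)+\text{h.c.},
\qquad
N_q=-\frac{G_F\alpha}{\sqrt2\pi}V_{tb}^*V_{tq}C_{10}^{\rm SM},
\end{equation}
and define $c_\pm=c_L\pm c_R$. The SM has $c_L=1$, $c_R=0$ and
\begin{equation}
\mathcal B_q^{\rm SM}=\frac{\tau}{8\pi}|N_q|^2f^2m_\mu^2M\sqrt{1-4m_\mu^2/M^2}.
\label{norm}
\end{equation}
Here $M$ and $f$ are the meson mass and decay constant. For $B_s^0$, $\tau$ is the lifetime $\tau_H$ of the heavy eigenstate.

Integrating out the sfermions at tree level gives \cite{Yeg}
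\begin{equation}
\mathcal H^{\rm RPV}=-A_q(\bar bP_Lq)(\bar\mu P_R\mu)-A'_q(\bar bP_Rq)(\bar\mu P_L\mu)
+\frac{U_q}{2}(\bar b\gamma^\nu P_Rq)(\bar\mu\gamma_\nu P_L\mu)+\text{h.c.},
\label{rpv}
\end{equation}
\begin{equation}
A_q=\sum_i\frac{\lambda^*_{i22}\lambda'_{in3}}{m^2_{\tilde\nu_i}},\qquad
A'_q=\sum_i\frac{\lambda_{i22}\lambda'^*_{i3n}}{m^2_{\tilde\nu_i}},\qquad
U_q=\sum_j\frac{\lambda'^*_{2jn}\lambda'_{2j3}}{m^2_{\tilde u_j}},
\end{equation}
with $n=2$ for $s$ and $n=1$ for $d$. The combination $U_q$ is called $B$ in Ref.~\cite{LGL}. Electroweak gauge invariance allows no other scalar operators at this dimension \cite{AGC}. If there are further scalar contributions, such as Higgs penguins, the bounds below apply to their sum with $A_q$ or $A'_q$.

Introduce the dimensionless couplings
\begin{equation}
a^{(\prime)}=\frac{M^2A_q^{(\prime)}}{4m_\mu(m_b+m_q)N_q},\qquad
c=-\frac{U_q}{4N_q}=x+iy .
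\label{units}
\end{equation}
At tree level in the MSSM-RPV, $c_L=1$ and $c_R=c$. I keep $c_L$ and $c_R$ general until the squark coupling is discussed.

With $\langle0|\bar b\gamma^\nu\gamma_5q|B\rangle=ifp^\nu$ and $\langle0|\bar b\gamma_5q|B\rangle=-ifM^2/(m_b+m_q)$, the leptonic matrix element is
\begin{equation}
-iN_qfm_\mu\,\bar u\,(P\gamma_5+S)\,v,\qquad P=c_-+a+a',\qquad S=a-a'.
\label{amp}
\end{equation}
The choice $c_-=1-c$, $a=a'=c/2$ reproduces the SM for every complex $c$. The leptonic decay alone therefore bounds none of the three couplings.

Let $\phi$ be the new-physics phase in meson mixing, and put $\hat P=e^{-i\phi/2}P$ and $\hat S=e^{-i\phi/2}S$. I neglect the factor $1-4m_\mu^2/M^2=0.998$ that multiplies $|S|^2$. The rates of the heavy and light eigenstates are then proportional to $|P|^2+|S|^2\pm\mathrm{Re}(\hat P^2-\hat S^2)$ \cite{DeBruyn}. These expressions equal $2|z_H|^2$ and $2|z_L|^2$, where
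\begin{equation}
z_H=\mathrm{Re}\,\hat P+i\,\mathrm{Im}\,\hat S,\qquad
z_L=\mathrm{Re}\,\hat S+i\,\mathrm{Im}\,\hat P .
\end{equation}
The measured ratio to the SM is thus
\begin{equation}
R_q\equiv\mathcal B_q/\mathcal B_q^{\rm SM}=|z_H|^2+\kappa|z_L|^2 .
\label{R}
\end{equation}
The constant $\kappa$ is $\tau_L/\tau_H$ times the ratio of the selection efficiencies for the two eigenstates. It equals 1 for $B_d^0$.

Adding and subtracting $P$ and $S$ solves Eq.~(\ref{amp}) for the sneutrino couplings:
\begin{equation}
c_-+2a=e^{i\phi/2}(z_H+z_L),\qquad c_-+2a'=e^{i\phi/2}(z_H-z_L)^*.
\label{solve}
\end{equation}
The Cauchy--Schwarz inequality gives $(|z_H|+|z_L|)^2\le(1+1/\kappa)R_q$. Hence, for any $\phi$,
\begin{equation}
\left|a^{(\prime)}+\tfrac12c_-\right|\le\tfrac12\sqrt{(1+1/\kappa)R_q}.
\label{disc}
\end{equation}
This disc is exactly the allowed range of $a$ at given $c_-$. Indeed, at fixed $R_q$ the sum $z_H+z_L$ can have any phase. Its modulus runs continuously from zero to the maximum, which is reached for parallel $z_H$ and $z_L$ with $|z_H|=\kappa|z_L|$. The second relation in Eq.~(\ref{solve}) then fixes $a'$.

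It remains to bound $c_-$. Consider $B\to X\mu^+\mu^-$, with $X$ a pseudoscalar or vector meson. In the dimuon rest frame the spatial axial current creates the pair with $J^{PC}=1^{++}$. The vector current creates $1^{--}$, and so does every non-local hadronic amplitude, since it reaches the muons through a photon. Tensor currents create $1^{--}$ or $1^{+-}$. Scalar densities and the time component of the axial current create $J=0$.

States of different $J^{PC}$ do not interfere after the spin sum and angular integration. The standard helicity amplitudes \cite{ABBBSW,BSZ} then give
\begin{equation}
\frac{d\mathcal B_X}{dq^2}\ge\sum_\eta g_\eta\left[\beta^3|c_L+\sigma_\eta c_R|^2+\frac{\beta(3-\beta^2)}{2}|\mathcal V_\eta|^2\right],
\qquad g_\eta=\frac{\tau_B|N_q|^2}{96\pi^3}F_\eta^2 .
\label{semi}
\end{equation}
Here $\beta^2=1-4m_\mu^2/q^2$, and $\mathcal V_\eta$ is the full vector amplitude in the same normalization as the axial one. Tensor operators would replace the second term by another non-negative one.

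Let $m$ and $p$ be the mass and momentum of $X$ in the $B$ rest frame. A pseudoscalar has one amplitude, with $F^2=p^3f_+^2$ and $\sigma=+1$. A vector has three, with $\sigma_0=\sigma_\parallel=-1$, $\sigma_\perp=+1$ and
\begin{equation}
F_0^2=16m^2pA_{12}^2,\qquad
F_\parallel^2=\frac{q^2p(M+m)^2A_1^2}{2M^2},\qquad
F_\perp^2=\frac{2q^2p^3V^2}{(M+m)^2}.
\end{equation}
Keeping only the axial terms of one sign in Eq.~(\ref{semi}) yields
\begin{equation}
|c_\pm|^2\le\rho_\pm\equiv\frac{\mathcal B_X}{G_\pm},\qquad
G_\pm=\int dq^2\,\beta^3\sum_{\sigma_\eta=\pm1}g_\eta .
\label{rho}
\end{equation}
I take $\rho_+$ from a pseudoscalar mode and $\rho_-$ from a vector mode. The only hadronic input is a set of local form factors.

Equations (\ref{disc}) and (\ref{rho}) give the main result,
\begin{equation}
|a|,\ |a'|\le\tfrac12\left[\sqrt{\rho_-}+\sqrt{(1+1/\kappa)R_q}\right].
\label{main}
\end{equation}
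It holds for arbitrary complex vector, axial, dipole and tensor coefficients, including those from supersymmetric loops. Both $\rho_-$ and $R_q$ scale as $|N_q|^{-2}$. The resulting bound on $A_q^{(\prime)}$ is therefore also independent of the CKM matrix and of the SM prediction.

There is a limit to how far Eq.~(\ref{main}) can be improved. The point $c_-=1$, $a=a'=-1$ gives $P=-1$ and $S=0$, which is the SM amplitude with its sign reversed. No observable of $B_q^0\to\mu^+\mu^-$ can exclude it, so no such measurement can push the bound below 1.

For comparison, a single sneutrino coupling with $\phi=0$ gives $R_q=|1+a|^2+\kappa|a|^2$. Using $|1+a|^2\ge(1-|a|)^2$,
\begin{equation}
|a|\le\frac{1+\sqrt{(1+\kappa)R_q-\kappa}}{1+\kappa}.
\label{single}
\end{equation}

I now turn to the squark coupling and set $c_\pm=1\pm c$. Since $|1+c|^2+|1-c|^2=2+2|c|^2$, Eq.~(\ref{rho}) implies
\begin{equation}
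|c|^2\le\tfrac12(\rho_++\rho_-)-1
\label{para}
\end{equation}
for any $a$ and $a'$. If $a=a'=0$ in the $B_d^0$ system, then $R_d=|1-c|^2$, and $R_d$ can replace $\rho_-$.

For $b\to s$ a stronger bound follows from the muon-to-electron ratios $R_K$ and $R_{K^*}$, provided the electron modes receive no new contribution. It is known that right-handed currents move these ratios in opposite directions \cite{HS}. I use this to bound $|c|$ without calculating the vector amplitude.

The squark operator in Eq.~(\ref{rpv}) gives $\mathcal V_\eta=W_\eta+\sigma_\eta c$. The function $W_\eta(q^2)$ contains the SM local and non-local terms. I allow it to be an arbitrary complex function. It is the same for electrons and muons. Neglecting $V_{ub}V_{us}^*$, it is also the same for $B$ and $\bar B$, whereas $c$ is conjugated. The CP average of $|\mathcal V_\eta|^2$ is therefore
\begin{equation}
|W_\eta|^2+2\sigma_\eta x\,\mathrm{Re}\,W_\eta+|c|^2 .
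\end{equation}

Take the bin $1.1<q^2<6\ \mathrm{GeV}^2$, in which $\beta(3-\beta^2)/2$ differs from 1 by less than $10^{-3}$. Let $G=\int dq^2\sum_\eta g_\eta$, and let $\langle\cdots\rangle$ be the average over $q^2$ and $\eta$ with weight $g_\eta/G$. Define $r_X=\mathcal B_X/G$ and $\delta=\langle1-\beta^3\rangle$. The electron rate is
\begin{equation}
r_X/R_X=1+\langle|W|^2\rangle .
\label{electron}
\end{equation}
Subtracting it from the CP average of Eq.~(\ref{semi}) cancels $\langle|W|^2\rangle$:
\begin{equation}
(2-\delta)|c|^2+2xu_X\le D_X\equiv r_X\left(1-\frac1{R_X}\right)+\delta,\qquad
u_X=\langle\sigma\beta^3\rangle+\langle\sigma\,\mathrm{Re}\,W\rangle .
\label{lfu}
\end{equation}
The remaining unknown is controlled by Eq.~(\ref{electron}) and the Cauchy--Schwarz inequality,
\begin{equation}
|\langle\sigma\,\mathrm{Re}\,W\rangle|\le t_X\equiv\sqrt{r_X/R_X-1}.
\end{equation}

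For the kaon, $|u_K-(1-\delta)|\le t_K$, and the data below give $u_K>0$. For the $K^*$, define $s=-\langle\sigma\beta^3\rangle$ and $e=\max(0,t_{K^*}-s)$, so that $u_{K^*}\le e$.

If $x\ge0$, the term $2xu_K$ can be dropped from the kaon inequality. If $x<0$, the $K^*$ inequality has $2xu_{K^*}\ge-2e|c|$. For any $a$ and $a'$, one of the following therefore holds:
\begin{equation}
|c|^2\le\frac{D_K}{2-\delta}\qquad\text{or}\qquad
|c|\le\frac{e+\sqrt{e^2+(2-\delta)D_{K^*}}}{2-\delta}.
\label{squark}
\end{equation}

If the squark coupling acts alone and $\phi=0$, the leptonic decay can replace the $K^*$ mode. Equation (\ref{R}) then gives $R_s=(1-x)^2+\kappa y^2\ge1-2x+\kappa|c|^2$. Multiplying this by $u_K>0$ and adding the kaon inequality eliminates $x$:
\begin{equation}
|c|^2\le\frac{D_K+u_K(R_s-1)}{2-\delta+\kappa u_K}.
\label{squarkone}
\end{equation}

\section{Numerical results}\label{results}

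I take $f_{B_s}=230.3$ MeV, $f_{B_d}=190.0$ MeV and the masses from Ref.~\cite{PDG}. The lifetimes are $\tau_H=1.622$, $\tau_L=1.429$, $\tau_{B_s}=1.52$, $\tau_{B^0}=1.517$ and $\tau_{B^+}=1.638$ ps. Equations (\ref{sm}) and (\ref{norm}) give
\begin{equation}
|N_s|=3.43(7)\times10^{-9}\,\mathrm{GeV}^{-2},\qquad
|N_d|=7.27(18)\times10^{-10}\,\mathrm{GeV}^{-2}.
\end{equation}

The scalar coefficients run in QCD like the quark mass, and $U_q$ does not run. I quote the couplings at 1 TeV, where $m_b=2.41$ GeV and $m_b+m_s=2.46$ GeV. In units of $\mathrm{GeV}^{-2}$, Eq.~(\ref{units}) becomes
\begin{align}
|A_s^{(\prime)}|&=1.24\times10^{-10}|a^{(\prime)}|,& |U_s|&=1.37\times10^{-8}|c|,\nonumber\\
|A_d^{(\prime)}|&=2.66\times10^{-11}|a^{(\prime)}|,& |U_d|&=2.91\times10^{-9}|c| .
\label{conv}
\end{align}
Electroweak running, a few-percent effect, is neglected, and the $K^*$ is treated as narrow.

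Equation (\ref{exp}) gives $R_s=0.89\pm0.09$ and $R_d=1.11\pm0.42$. LHCb finds that the inferred $B_s^0$ branching ratio rises by 9.2\% for a pure light eigenstate \cite{LHCb}. Thus $\kappa=0.881/1.092$, which I round down to 0.80. The measured effective lifetime, $1.60\pm0.16$ ps, is compatible with both eigenstates and is not used.

The semileptonic inputs are in Table~\ref{inputs}. For the first three modes I integrate by Simpson's rule on the endpoints and midpoint of the bin. For $B_s^0\to\bar K^{*0}\mu^+\mu^-$ only a total branching ratio is used. I compare it with $G_-$ in three windows that avoid the charmonia, using the midpoint rule. Leaving out the rest of the spectrum can only weaken the bound.

\begin{table}
\caption{Semileptonic inputs, with $q^2$ in $\mathrm{GeV}^2$. The form factors are rounded values at the integration nodes, based on the cited calculations. The percentage is the fully correlated error that I assign to them. The last column gives the upward error on $\rho_\pm$.}
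\label{inputs}
\footnotesize
\begin{tabular}{|l|l|c|c|c|}
\hline
Mode and $q^2$ range & Form factors & $\mathcal B_X$ & $G_\pm$ & $\rho_\pm$\\
\hline
$B^+\to K^+$, $[1.1,6]$ & $f_+=0.35,\,0.41,\,0.48$ (4\%) \cite{HPQCD} & $1.19(7)\times10^{-7}$ \cite{K} & $9.25\times10^{-8}$ & $\rho_+=1.28+0.15$\\
\hline
$B^0\to K^{*0}$, $[1.1,6]$ & $A_{12}=0.27,\,0.28,\,0.29$ & $1.68(15)\times10^{-7}$ \cite{Kst} & $1.20\times10^{-7}$ & $\rho_-=1.39+0.35$\\
 & $A_1=0.30,\,0.32,\,0.34$ & & & \\
 & $V=0.40,\,0.46,\,0.54$ (9\%) \cite{BSZ} & & & \\
\hline
$B^+\to\pi^+$, $[1,6]$ & $f_+=0.27,\,0.31,\,0.37$ (6\%) \cite{FNAL} & $4.55(1.06)\times10^{-9}$ \cite{pi} & $2.56\times10^{-9}$ & $\rho_+=1.78+0.54$\\
\hline
$B_s^0\to\bar K^{*0}$, $[1,8]$, & $A_{12}=0.26,\,0.30,\,0.35$ & $2.90(1.06)\times10^{-8}$ \cite{BsKst} & $1.32\times10^{-8}$ & $\rho_-=2.20+1.26$\\
$[11,12.5]$, $[15,19]$ & $A_1=0.25,\,0.34,\,0.46$ (12\%) \cite{BSZ,Horgan} & & & \\
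\hline
\end{tabular}
\end{table}

I treat each measurement as Gaussian and each $G_\pm$ as log-normal. The upward error on $\rho_\pm$ is defined so that 1.96 times it reaches the endpoint $\chi^2=3.84$. Each limit is the maximum of the relevant right-hand side over $\chi^2\le3.84$, with independent inputs. This is conservative for a one-sided 95\% limit. In Eq.~(\ref{main}) I replace each square root by its tangent at the central value, which lies above it.

For the sneutrino couplings, Eq.~(\ref{main}) gives
\begin{align}
b\to s:\quad |a^{(\prime)}|&\le\tfrac12\left[1.179+1.415+1.96\sqrt{0.148^2+0.072^2}\right]=1.46,\nonumber\\
b\to d:\quad |a^{(\prime)}|&\le\tfrac12\left[1.483+1.490+1.96\sqrt{0.425^2+0.282^2}\right]=1.99 .
\end{align}
These are to be compared with the floor of 1. For a single coupling, Eq.~(\ref{single}) gives 1.14 and 1.35.

For the $b\to d$ squark coupling, Eq.~(\ref{para}) gives
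\begin{equation}
|c|^2\le\tfrac12\left[1.78+2.20+1.96\sqrt{0.54^2+1.26^2}\right]-1=2.33,
\end{equation}
so $|c|\le1.53$. If the coupling acts alone, replacing $\rho_-$ by $R_d$ gives $|c|\le1.06$. The pion input is the Run~1 measurement. A newer and consistent one exists \cite{pinew}. I have not used its binned values, and they would affect only these two limits.

For the $b\to s$ squark coupling I use $R_K=0.949\pm0.048$ and $R_{K^*}=1.027\pm0.078$ \cite{RK}, including 1\% for QED corrections \cite{BIP}. The inputs of Table~\ref{inputs} give $r_K=1.25+0.15$, $r_{K^*}=1.18+0.30$, $\delta\simeq0.023$ and $s=0.72$.

Throughout the allowed region $t_K\le0.82$, so $0.15<u_K<1.8$, as required. The maximum of $D_K$ is 0.075, and the first alternative in Eq.~(\ref{squark}) gives $|c|\le0.195$. The second is largest near $R_{K^*}=1.16$ and $r_{K^*}=1.45$, where $e=0$ and $D_{K^*}=0.226$. It gives
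\begin{equation}
|c|\le0.338 .
\end{equation}
The region with $e>0$ gives smaller values, even if $s$ is lowered to 0.68. With no assumption on the electron modes, Eq.~(\ref{para}) still gives $|c|\le0.84$, or $|U_s|<1.2\times10^{-8}\,\mathrm{GeV}^{-2}$.

The right-hand side of Eq.~(\ref{squarkone}) is monotonic in $u_K$. Its maxima at $u_K=0$ and $u_K=1.8$ are 0.038 and 0.029. A single squark coupling of any phase therefore obeys $|c|\le0.195$.

\begin{table}
\caption{Largest allowed moduli, in $\mathrm{GeV}^{-2}$. The last two columns are the 95\% C.L. limits of this work and hold for any phase. The starred entries omit allowed solutions with large destructive interference. Including those solutions, Ref.~\cite{Yeg} found $|U_s|<2.9\times10^{-8}\,\mathrm{GeV}^{-2}$.}
\label{limits}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Ref.~\cite{LGL} & Ref.~\cite{DNS}, one real & One complex & All complex\\
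\hline
$|A_s^{(\prime)}|$ & $6.5\times10^{-11}$\,* & $2.5\times10^{-10}$ & $1.4\times10^{-10}$ & $1.8\times10^{-10}$\\
$|A_d^{(\prime)}|$ & $7.9\times10^{-11}$ & $1.15\times10^{-10}$ & $3.6\times10^{-11}$ & $5.3\times10^{-11}$\\
$|U_s|$ & $2.9\times10^{-9}$\,* & $4.7\times10^{-9}$\,* & $2.7\times10^{-9}$ & $4.6\times10^{-9}$\\
$|U_d|$ & $1.17\times10^{-8}$ & $1.2\times10^{-8}$ & $3.1\times10^{-9}$ & $4.4\times10^{-9}$\\
\hline
\end{tabular}
\end{table}

Table~\ref{limits} converts these results with Eq.~(\ref{conv}). The leptonic analyses of Refs.~\cite{LGL,Yeg,DNS} give no finite limit under the conditions of the last column. The entries in that column are nevertheless at or below the limits of Ref.~\cite{DNS} for one real coupling. The limit on $U_s$ is six times stronger than the arbitrary-phase limit of Ref.~\cite{Yeg}, and eleven times stronger if the coupling acts alone.

Four qualifications apply to this comparison.

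First, the smaller value for $A_s$ in Ref.~\cite{LGL} is not a valid bound, as Refs.~\cite{Yeg,DNS} already indicate. For example, $a=-1.05$ gives $R_s=0.88$, in agreement with the data, at $|A_s|=1.3\times10^{-10}\,\mathrm{GeV}^{-2}$.

Second, part of the numerical gain for the sneutrino comes from the new data and from QCD running. Quoted at the scale $m_b$, my limits on $A_q^{(\prime)}$ would be larger by a factor of 1.73.

Third, analyses that model the non-local amplitudes or use angular data \cite{Wang,ACS,LHCbCP} can constrain the right-handed $b\to s$ current as strongly as Eq.~(\ref{squark}), or more strongly. I claim no numerical improvement over them for $U_s$. The advantage of Eq.~(\ref{squark}) is that it needs no such model and allows any sneutrino couplings.

Fourth, the limits apply to the sums over sfermion generations, and they say nothing about cancellations within one sum. The squark limits also neglect loop contributions of the new particles.

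\section{Summary}\label{summary}

The exact cancellation among R-parity violating amplitudes in $B^0_{s,d}\to\mu^+\mu^-$ can be removed without a model of non-local hadronic effects. With all tree-level couplings present and complex, Eqs.~(\ref{main}), (\ref{para}) and (\ref{squark}) give, at 95\% C.L. and in $\mathrm{GeV}^{-2}$,
\begin{align}
\Big|\sum_i\frac{\lambda^*_{i22}\lambda'_{i23}}{m^2_{\tilde\nu_i}}\Big|,\
\Big|\sum_i\frac{\lambda^*_{i22}\lambda'_{i32}}{m^2_{\tilde\nu_i}}\Big|&<1.8\times10^{-10},&
\Big|\sum_j\frac{\lambda'^*_{2j2}\lambda'_{2j3}}{m^2_{\tilde u_j}}\Big|&<4.6\times10^{-9},\nonumber\\
\Big|\sum_i\frac{\lambda^*_{i22}\lambda'_{i13}}{m^2_{\tilde\nu_i}}\Big|,\
\Big|\sum_i\frac{\lambda^*_{i22}\lambda'_{i31}}{m^2_{\tilde\nu_i}}\Big|&<5.3\times10^{-11},&
\Big|\sum_j\frac{\lambda'^*_{2j1}\lambda'_{2j3}}{m^2_{\tilde u_j}}\Big|&<4.4\times10^{-9}.
\end{align}
The $b\to s$ squark limit assumes SM electron modes. The sneutrino limits hold for any non-scalar contribution. No future measurement of the leptonic decays can lower them below $1.24\times10^{-10}$ and $2.66\times10^{-11}\,\mathrm{GeV}^{-2}$, respectively.

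\end{document}
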